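\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs,mathtools,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\dx}{\,\mathrm{d}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Individual Lower Bounds and Oscillation]{Individual Lower Bounds and the Oscillation of Positive Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
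Gerlach and Gl\"uck showed that a bounded positive semigroup on an $L^1$-space converges strongly if the orbit of every density has an asymptotic lower bound and the norms of these bounds stay away from zero. We give a short and elementary proof. Its key step is that the best constant in an estimate of the oscillation of an orbit by its asymptotic mass improves itself, and is therefore zero. The argument applies directly to bounded semigroups, in discrete and continuous time alike. We also discuss the corresponding question for the operator norm.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Our subject is the convergence of positive operator semigroups as time tends to infinity. On $L^1$-spaces a one-sided estimate for the orbits is often enough to decide this question. Lasota and Yorke \cite{LY} found that a Markov semigroup converges strongly as soon as the orbits of all densities asymptotically dominate one and the same non-zero positive function. The books \cite{LM,Em} describe this method and its applications.

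Ding \cite{Di} allowed the dominated function to vary with the orbit and obtained convergence for Frobenius--Perron operators. For general Markov operators this fails \cite[Example~4.3]{GG}, but Gerlach and Gl\"uck \cite{GG} proved that a uniform estimate for the norms of the dominated functions restores convergence. Later, Gl\"uck and Wolff \cite[Section~4]{GW} extended lower bound theorems to ordered Banach spaces whose norm is additive on the positive cone, and Gl\"uck and Martin \cite[Section~2]{GM} gave a direct proof of the operator norm version of the Lasota--Yorke theorem.

\subsection*{Contribution of this article}

We give a new proof of the following result, which is \cite[Theorem~1.1]{GG}.

\begin{theorem}[Gerlach--Gl\"uck] \label{thm:main}
Let $J=\N$ or $J=(0,\infty)$, and let $(T_t)_{t\in J}$ be a bounded positive semigroup on $L^1(\Omega,\mu)$, where $(\Omega,\mu)$ is any measure space. Assume that there is a number $\beta>0$ such that for each $f\ge 0$ of norm $1$ one can find $h_f\ge 0$ with
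\[
	\norm{h_f}\ge\beta \qquad\text{and}\qquad \lim_{t\to\infty}\norm{(T_tf-h_f)^-}=0 .
\]
Then $\lim_{t\to\infty}T_tf$ exists in norm for every $f\in L^1(\Omega,\mu)$.
\end{theorem}

The original proof treats Markov semigroups first \cite[Theorem~4.4]{GG}. Starting from the largest lower bound of an orbit, it builds a sequence of approximate lower bounds by recursion, and then extracts an exact lower bound of norm $1$ by three successive monotone limits. Power bounded operators are reduced to Markov operators by renorming the space with a Banach limit \cite[Corollary~4.5]{GG}. A separate theorem leads from discrete to continuous time \cite[Theorem~2.1]{GG}.

We keep the starting point, the largest lower bound, and replace all the later stages by the single estimate \eqref{eq:key}. The complete proof is in Section~\ref{sec:proof} and uses nothing beyond the preliminaries below. Section~\ref{sec:fixed}, which is not needed for the proof, explains why it matters that lower bounds can be chosen as fixed vectors, and takes up a question from \cite{GG} on convergence in operator norm.

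\subsection*{Preliminaries}

We write $E$ for the real space $L^1(\Omega,\mu)$, which we may assume to be non-zero, and $E_+$ for its positive cone. From now on $\cT=(T_t)_{t\in J}$ is a \emph{bounded positive semigroup} on $E$, where $J=\N$ or $J=(0,\infty)$. This means that the $T_t$ are linear operators with $T_tE_+\subseteq E_+$, $T_{s+t}=T_sT_t$ and
\[
	M\coloneqq\sup_{t\in J}\norm{T_t}<\infty .
\]
No regularity in $t$ is assumed. A vector $u$ is \emph{fixed} if $T_tu=u$ for all $t$.

Given $f\in E_+$, we call $h\in E_+$ a \emph{lower bound for $f$} if $\norm{(T_tf-h)^-}\to0$ as $t\to\infty$. In this case the inequality $h\le T_tf+(T_tf-h)^-$ gives
\begin{equation} \label{eq:size}
	\norm{h}\le\liminf_{t\to\infty}\norm{T_tf}\le M\norm{f}.
\end{equation}

Every norm bounded monotone net $(f_i)$ in $E$ converges. Indeed, the numbers $\int f_i\dx\mu$ converge, and $\norm{f_j-f_i}=\abs{\int f_j\dx\mu-\int f_i\dx\mu}$ for $j\ge i$, so the net is Cauchy.

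\section{The Gerlach--Gl\"uck Theorem Revisited} \label{sec:proof}

We prove the theorem in the sharper form of \cite[Corollary~4.5]{GG}. By scaling, condition (ii) below is the hypothesis of Theorem~\ref{thm:main}.

\begin{theorem} \label{thm:sharp}
For each $\beta>0$ the following are equivalent:
\begin{enumerate}[\upshape (i)]
	\item $\cT$ has a strong limit $P$, and $\norm{Pf}\ge\beta\norm{f}$ for all $f\in E_+$.
	\item Every $f\in E_+$ has a lower bound of norm at least $\beta\norm{f}$.
\end{enumerate}
\end{theorem}

We first make the lower bounds fixed. The construction is not new: the use of a largest lower bound goes back to \cite{LY}, and the limit of its orbit appears in the proof of \cite[Lemma~5.3]{GG}. We only add the norm estimate.

\begin{lemma} \label{lem:fixed}
If {\upshape (ii)} holds, then every $f\in E_+$ has a fixed lower bound $u$ with $\norm{u}\ge\beta^2\norm{f}$.
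\end{lemma}

\begin{proof}
The set $H$ of all lower bounds for $f$ is norm bounded by \eqref{eq:size}. The inequalities
\begin{align*}
	(T_tf-k)^- &\le (T_tf-h)^-+\abs{h-k},\\
	(T_tf-h\vee k)^- &\le (T_tf-h)^-+(T_tf-k)^-,\\
	(T_{s+t}f-T_sh)^- &\le T_s(T_tf-h)^-
\end{align*}
show, in turn, that $H$ is closed, stable under finite suprema and $\cT$-invariant. So the increasing net $(h)_{h\in H}$ converges, and its limit $h^*$ is the largest element of $H$. In particular $\norm{h^*}\ge\beta\norm{f}$, and $T_sh^*\le h^*$ for all $s\in J$. Hence $(T_th^*)_{t\in J}$ decreases to a vector $u\in H$, which is fixed since it is the limit of an orbit. Applying (ii) and \eqref{eq:size} to $h^*$ in place of $f$, we get
\[
	\norm{u}=\lim_{t\to\infty}\norm{T_th^*}\ge\beta\norm{h^*}\ge\beta^2\norm{f}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) $\Rightarrow$ (ii): Take $Pf$ as the lower bound.

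(ii) $\Rightarrow$ (i): Define the \emph{oscillation} and the \emph{asymptotic mass} of $f\in E$ by
\[
	\omega(f)\coloneqq\limsup_{r,s\to\infty}\norm{T_rf-T_sf},
	\qquad
	m(f)\coloneqq\limsup_{s\to\infty}\int T_sf\dx\mu .
\]
These functions are Lipschitz continuous on $E$, with constants $2M$ and $M$. For every $t\in J$ and every fixed vector $u\ge0$ the definitions give
\begin{equation} \label{eq:shift}
	\omega(T_tf-u)=\omega(f), \qquad m(T_tf-u)=m(f)-\norm{u}.
\end{equation}
On $E_+$ we have $0\le\omega\le 2m$ by the triangle inequality. Let $c\ge0$ be the smallest constant such that $\omega\le c\,m$ on $E_+$.

Let $f\in E_+$ and choose $u$ as in Lemma~\ref{lem:fixed}. Since $m(f)\le M\norm{f}$, we have $\norm{u}\ge\theta\,m(f)$ with $\theta\coloneqq\min\{1,\beta^2/M\}>0$. The positive vector $g_t\coloneqq(T_tf-u)^+$ differs from $T_tf-u$ by $(T_tf-u)^-$, which tends to $0$. Thus Lipschitz continuity and \eqref{eq:shift} yield
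\begin{equation} \label{eq:key}
	\omega(f)=\lim_{t\to\infty}\omega(g_t)\le c\lim_{t\to\infty}m(g_t)
	=c\,\bigl(m(f)-\norm{u}\bigr)\le(1-\theta)\,c\,m(f).
\end{equation}
As $f\in E_+$ was arbitrary and $c$ is minimal, $c\le(1-\theta)c$, and so $c=0$. The orbit of every positive vector is therefore Cauchy, and $\cT$ converges strongly on $E=E_+-E_+$. The estimate for the limit $P$ follows from (ii) and \eqref{eq:size}.
\end{proof}

\begin{remarks}
(a) Splitting $T_tf$ into a fixed vector, a positive remainder and a small error is also the basic move in \cite{LY} and \cite{GG}, where the aim is to produce a larger lower bound. With individual bounds the error is hard to remove, because lower bounds are in general unstable under small perturbations of $f$. For the rotation flow on the circle, for instance, the function $1$ is its own lower bound, but if it is set to zero on an arbitrarily short arc, then only the lower bound $0$ is left. The functions $\omega$ and $m$ are Lipschitz continuous, so in \eqref{eq:key} the error simply disappears. Comparing $\omega$ with $m$ rather than with the norm is what makes a renorming unnecessary.

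(b) The idea that removing a common portion of mass contracts an oscillation is familiar from the arguments of Markov and Doeblin for Markov chains; see \cite[Chapter~V]{Do}. That a supremum over all initial densities must vanish once it is not maximal is also the pattern of the zero-two laws; see \cite{De}. No result from these sources is used above.
\end{remarks}

\section{The Role of Fixed Lower Bounds} \label{sec:fixed}

The identities \eqref{eq:shift} use that $u$ is fixed. We describe two situations in which the analogue of Lemma~\ref{lem:fixed} fails, and convergence fails with it.

The first shows that the lemma needs more than additivity of the norm on the positive cone. On an ordered Banach space, lower bounds are defined by reading $\norm{x^-}$ as the distance from $x$ to the positive cone \cite{GW}.

\begin{example}
Equip $X\coloneqq\R\times C[0,1]$ with the norm $\max\{\abs{a},\norm{g}_\infty\}$ and the closed, generating cone $X_+\coloneqq\{(a,g):\norm{g}_\infty\le a\}$, on which the norm is additive. Put $p_t(x)\coloneqq x^t$ and $T_t(a,g)\coloneqq(a,p_tg)$. This semigroup has the following properties:
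\begin{enumerate}[(a)]
	\item It is positive and contractive, and it preserves the norm on $X_+$.
	\item Every $f\in X_+$ has a lower bound of norm $\norm{f}/2$.
	\item It does not converge strongly.
\end{enumerate}
Property (a) is clear, and (c) holds because $p_t$ has no limit in $C[0,1]$. For (b), let $f=(a,g)\in X_+$ and $h\coloneqq\frac12(a,g(1))$, where $g(1)$ is regarded as a constant function. Then
\[
	T_tf-h=\bigl(\tfrac a2,\,(p_t-\tfrac12)g(1)\bigr)+\bigl(0,\,p_t\cdot(g-g(1))\bigr).
\]
The first summand lies in $X_+$ and the second tends to $0$.
\end{example}

We return to $L^1$-spaces. After \cite[Corollary~4.5]{GG} it is left open whether Theorem~\ref{thm:sharp} has a counterpart for the operator norm. The obvious candidate, in which $\norm{(T_tf-h_f)^-}\to0$ is required uniformly for normalised $f\ge0$, is false.

\begin{example}
Write $\ell^1$ as the $\ell^1$-sum of countably many copies of $(\R^2,\norm{\,\cdot\,}_1)$. Let $S$ swap the two coordinates in each copy, and define
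\[
	T_t\coloneqq\tfrac12(1+e^{-t/k})\id+\tfrac12(1-e^{-t/k})S
\]
on the $k$-th copy. This is a Markov semigroup, and $T_tf\ge f/2$ for all $t$ and all $f\ge0$. So with $h_f\coloneqq f/2$ we even have $(T_tf-h_f)^-=0$ at all times. Yet the strong limit $P=\frac12(\id+S)$ satisfies $\norm{T_t-P}=\sup_k e^{-t/k}=1$ for every $t$.
\end{example}

If the lower bounds are assumed to be fixed, the argument of Section~\ref{sec:proof} does give a counterpart. Let $D$ denote the set of all $f\in E_+$ of norm $1$.

\begin{proposition}
For each $\beta>0$ the following are equivalent:
\begin{enumerate}[\upshape (i)]
	\item $\cT$ has a limit $P$ in operator norm, and $\norm{Pf}\ge\beta$ for all $f\in D$.
	\item There are fixed vectors $u_f\ge0$, $f\in D$, such that $\norm{u_f}\ge\beta$ and
	\[
		\lim_{t\to\infty}\,\sup_{f\in D}\norm{(T_tf-u_f)^-}=0 .
	\]
\end{enumerate}
\end{proposition}

\begin{proof}
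(i) $\Rightarrow$ (ii): Take $u_f\coloneqq Pf$.

(ii) $\Rightarrow$ (i): By Theorem~\ref{thm:sharp} there is a strong limit $P$ with $\beta\le\norm{Pf}\le M$ for $f\in D$. Hence
\[
	c_t\coloneqq\sup_{f\in D}\frac{\norm{T_tf-Pf}}{\norm{Pf}}\le\frac{2M}{\beta}
	\qquad\text{for all } t\in J.
\]
Choose $s\in J$ such that $\norm{(T_sf-u_f)^-}\le\beta/(4M)$ for all $f\in D$. Let $f\in D$, and let $g$ and $e$ be the positive and the negative part of $T_sf-u_f$. Then $(T_{t+s}-P)f=(T_t-P)(g-e)$ and $Pg=Pf-u_f+Pe$. Therefore
\begin{align*}
	\norm{(T_{t+s}-P)f}
	&\le c_t\bigl(\norm{Pg}+\norm{Pe}\bigr)
	=c_t\bigl(\norm{Pf}-\norm{u_f}+2\norm{Pe}\bigr)\\
	&\le c_t\bigl(\norm{Pf}-\tfrac\beta2\bigr)
	\le\bigl(1-\tfrac{\beta}{2M}\bigr)c_t\norm{Pf}.
\end{align*}
So $c_{t+s}\le(1-\frac{\beta}{2M})c_t$ for all $t\in J$, and consequently $\norm{T_t-P}\le Mc_t\to0$.
\end{proof}

\end{document}
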